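# The exact strength of Cousin's lemma under choice over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normann and Sanders showed that Cousin's lemma, the Heine–Borel theorem for uncountable covers, yields $\mathsf{ATR}_0$ when combined with the jump functional $\exists^2$. We determine its exact strength in the presence of quantifier-free choice over the reals. The resulting theory is a conservative extension of $\Sigma^1_1$ transfinite dependent choice, so its proof-theoretic ordinal is the metapredicative Mahlo ordinal $\varphi\omega00$. The same holds for three other central principles of higher-order reverse mathematics. We also show that the special fan functional with $\exists^2$ is strictly stronger than $\mathsf{ATR}_0$, and that it can be added conservatively to $\Pi^1_1\text{-}\mathsf{CA}_0$.

## 1. Introduction

We work in Kohlenbach's higher-order reverse mathematics [K]. The system $\mathsf{ACA}_0^\omega$ is $\mathsf{RCA}_0^\omega$ plus the existence of $\exists^2$, or equivalently of Feferman's search operator $\mu$. For quantifier-free $A$ with parameters, $\mathsf{QF\text{-}AC}^{\sigma,\tau}$ is the scheme
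$$\forall x^\sigma\exists y^\tau A(x,y)\to\exists\Phi\,\forall x\,A(x,\Phi x).$$
A *$\Sigma$-formula* has the form $\exists f^1\,(Y(f,\vec n)=0)$, where $Y$ is a functional parameter. Its negation is a *$\Pi$-formula*. We consider the following principles, stated for Cantor space.

- $\mathsf{HBU}$ (Cousin's lemma): for every $G:2^{\mathbb N}\to\mathbb N$ there are $f_0,\dots,f_k$ such that the cylinders $[f_i{\restriction}G(f_i)]$ cover $2^{\mathbb N}$.
- $(\Theta)$: some functional $\Theta$, called a *special fan functional*, returns such a list for every $G$.
- $\mathsf{cocode}_0$: if $A\subseteq2^{\mathbb N}$ is given by a characteristic functional and some $Y:2^{\mathbb N}\to\mathbb N$ is injective on $A$, then some sequence includes every element of $A$.
- $\Sigma\text{-}\mathsf{SEP}$: two disjoint $\Sigma$-definable classes of numbers are separated by a set.
- $\mathsf{ENC}^\omega$: $\forall n\exists m\,\varphi(n,m)\to\exists g\forall n\,\varphi(n,g(n))$ for $\Pi$-formulas $\varphi$.

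$\mathsf{HBU}$ is equivalent to basic properties of the gauge integral, and to $(\Theta)$ over $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{2,1}$ [NS3]. The principle $\mathsf{cocode}_0$ plays a similar role for the Jordan decomposition theorem [NS4].

The problem is to find the second-order consequences of these principles when they can be applied uniformly in real parameters. The natural base theory for this is $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}$, which on its own is $\Pi^1_2$-conservative over $\mathsf{ACA}_0$ [SY].

### Previous results

To my knowledge, the best previous results are the following.

1. **Lower bounds.** Normann and Sanders derived $\mathsf{ATR}_0$ from $\exists^2$ together with $(\Theta)$ or $\mathsf{cocode}_0$ [NS1, NS2, NS4]. They also derived it, relative to the standard objects, in the nonstandard theory $\mathsf P_0+\Pi^0_1\text{-}\mathsf{TRANS}+\mathsf{STP}$. Barrett, Downey and Greenberg derived it from Cousin's lemma for Baire class 2 gauges [BDG]. Sanders remarked that $\mathsf{HBU}$ with arithmetical comprehension "seems to prove no second-order theorem beyond $\mathsf{ATR}_0$" [Sa2].

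2. **Upper bounds with countable choice.** Sanders and Taranovsky proved that $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}+\mathsf{ENC}^\omega$ is conservative over $\mathsf{ATR}_0$ [ST]. This also covers $\mathsf{HBU}$, $\mathsf{cocode}_0$ and $\Sigma\text{-}\mathsf{SEP}$ (Lemma 3). They use Hunter's term models [H], in which all functionals on reals are arithmetical. Over $\mathsf{ATR}_0$, such models satisfy neither $\mathsf{QF\text{-}AC}^{1,1}$ nor $(\Theta)$, since each yields an $\omega$-jump functional.

3. **Upper bounds for $(\Theta)$.** A special fan functional is obtainable from $\exists^3$, which has the strength of full second-order arithmetic [NS1], and from non-monotone induction [N]. Together with $\exists^2$ it need not compute the Suslin functional [NS2].

### New results

Rüede's system $\Sigma^1_1\text{-}\mathsf{TDC}_0$ is $\mathsf{ACA}_0$ plus the following scheme, for $\varphi\in\Sigma^1_1$ and well-orders $\prec$:
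$$\forall a\forall X\exists Y\,\varphi(a,X,Y)\to\exists Y\,\forall a\in\mathrm{field}(\prec)\ \varphi(a,Y_{\prec a},Y_a).$$
Here $Y_a$ is the $a$-th column of $Y$, and $Y_{\prec a}=\{(b,n)\in Y:b\prec a\}$. Its proof-theoretic ordinal is $\varphi\omega00$ [R], whereas that of $\mathsf{ATR}_0$ is $\Gamma_0=\varphi100$.

**Theorem A.** *Let $P$ be any of $\mathsf{HBU}$, $\mathsf{cocode}_0$, $\Sigma\text{-}\mathsf{SEP}$, $\mathsf{ENC}^\omega$. Then $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}+P$ proves exactly the same second-order sentences as $\Sigma^1_1\text{-}\mathsf{TDC}_0$. Moreover, every countable model of $\Sigma^1_1\text{-}\mathsf{TDC}_0$ is the second-order part of a model of $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}$ in which all four principles hold.*

**Theorem B.**

*(a) $\mathsf{ACA}_0^\omega+(\Theta)$ proves every $\Pi^1_2$ theorem of $\Sigma^1_1\text{-}\mathsf{TDC}_0$, in particular the consistency of $\mathsf{ATR}_0$. The theory $\mathsf P_0+\Pi^0_1\text{-}\mathsf{TRANS}+\mathsf{STP}$ proves $\Sigma^1_1\text{-}\mathsf{TDC}_0$ relative to the standard objects.*

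*(b) Every countable model of $\Pi^1_1\text{-}\mathsf{CA}_0$ is the second-order part of a model of $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}+(\Theta)$.*

Theorem A is exact. Theorem B leaves a gap, described in Section 7.

### Method

Sanders' correspondence between uniform and nonstandard existence [Sa1] rests on two devices.

The first turns standard witnesses into a functional by testing a finite list of candidates [Sa1, Theorem 6.1]. It gives Theorem B(a).

The second is *$\Omega$-invariance* [Sa1, §2.3]: a value that is the same at all infinite stages is already fixed at a standard stage. This resembles our overspill step on an ill-founded linear order, whose well-founded part plays the role of the standard numbers. That step identifies in advance every argument at which partial choice functions can be forced to conflict (Lemma 6). This is combined with pseudo-hierarchies, as in Harrison and Friedman, and with an avoidance argument in the style of Gandy, Kreisel and Tait.

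## 2. Second-order preliminaries

A *real* is an element of $\mathbb N^{\mathbb N}$. Pairs $\langle x,y\rangle$ and sequences $((x)_n)_n$ are coded bijectively by interleaving digits. Formulas may have parameters. We use these standard facts.

**(F1)** $\mathsf{ATR}_0$ proves comparability of well-orders and $\Sigma^1_1$ choice. Hence it proves $\Delta^1_1$ comprehension, and $\Sigma^1_1$ formulas are closed under number quantifiers. Uniformly in number parameters, a $\Sigma^1_1$ class of reals is the projection of the paths of a tree, and a $\Pi^1_1$ statement is equivalent to the well-foundedness of a linear order [Si, Chapter V].

**(F2)** $\mathsf{ATR}_0$ proves $\forall n\exists m\,\varphi(n,m)\to\exists g\forall n\,\varphi(n,g(n))$ for $\varphi\in\Pi^1_1$ [ST, Theorem 2.3]; see also [Si, §VIII.4].

**(F3)** $\mathsf{ATR}_0$ proves that a real is $\Delta^1_1$ in $z$ if and only if it is hyperarithmetical in $z$, and that some sequence includes all such reals. For arithmetical $A$, the statement "$A(x)$ holds for every $x$ hyperarithmetical in $z$" is $\Sigma^1_1$ [Si, §§VIII.3–4].

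**(F4)** $\Pi^1_1\text{-}\mathsf{CA}_0$ proves *strong* $\Sigma^1_1$ dependent choice, in which a witness is chosen at each step if one exists [Si, VII.6.9].

Both $\Sigma^1_1\text{-}\mathsf{TDC}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$ prove $\mathsf{ATR}_0$ and ordinary $\Sigma^1_1$ dependent choice, which we abbreviate DC. One may apply DC inside a $\Sigma^1_1$ class, by carrying a witness of membership along with each choice.

**Lemma 1** ($\mathsf{ATR}_0$). *Let $B\subseteq2^{<\mathbb N}$ be a $\Sigma^1_1$ class that is closed under extensions. If every $f\in2^{\mathbb N}$ has an initial segment in $B$, then $B$ contains all strings of some length. The same holds for $\Sigma$-definable $B$ in $\mathsf{ACA}_0^\omega+\mathsf{ENC}^\omega$.*

*Proof.* Otherwise (F2), or $\mathsf{ENC}^\omega$, gives a sequence of strings $\tau_n\notin B$ with $|\tau_n|=n$. Their initial segments form an infinite binary tree disjoint from $B$. A path through this tree contradicts the hypothesis. ∎

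**Lemma 2** ($\mathsf{ATR}_0$). *If $\Pi^1_1$ comprehension fails, there is a linear order $L$ whose well-founded part*
$$I=\{a\in L:\{b:b\le_La\}\text{ is well-ordered}\}$$
*is not $\Sigma^1_1$-definable from any parameters.*

*Proof.* Take linear orders $L_n$ such that $W=\{n:L_n\text{ is well-ordered}\}$ is not a set. By $\Delta^1_1$ comprehension, $W$ is not $\Sigma^1_1$. Consider this $\Sigma^1_1$ property of $n$:

> For every $m$, either $L_m$ is ill-founded, or one of $L_m,L_n$ is isomorphic to an initial segment of the other.

It holds throughout $W$, so it also holds for some $n\notin W$. Put $L=L_n$. Every well-ordered $L_m$ is then isomorphic to an initial segment of $L$.

If $I$ were $\Sigma^1_1$, it would be a set, and it would be well-ordered. Then $W=\{m:L_m\text{ embeds in }I\}$ would be $\Sigma^1_1$, a contradiction. ∎

For such an $L$, the class $I$ is a nonempty initial segment with no greatest element. We also have:

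**Overspill.** A $\Sigma^1_1$ property of elements of $L$ that holds throughout $I$ holds at some element outside $I$.

## 3. Lower bounds

Recall that $\mathsf{ACA}_0^\omega$ decides, by a functional, every formula with only number quantifiers, whatever its parameters.

**Lemma 3** ($\mathsf{ACA}_0^\omega$). *We have $\mathsf{ENC}^\omega\to\Sigma\text{-}\mathsf{SEP}\to\mathsf{cocode}_0$. Also $\mathsf{ENC}^\omega+\mathsf{QF\text{-}AC}^{0,1}$ implies $\mathsf{HBU}$.*

*Proof.* Given mutually exclusive $\Sigma$-formulas $\sigma_0(n),\sigma_1(n)$, use $\mathsf{ENC}^\omega$ to choose for each $n$ an $i\le1$ with $\neg\sigma_i(n)$. This separates them.

If $Y$ is injective on $A$, separate the two formulas $\exists f\in A\,(Y(f)=n\wedge f(m)=i)$, for $i=0,1$. The columns of the separating set include every element of $A$.

Given $G$, apply Lemma 1 to $B=\{\tau:\exists f\in2^{\mathbb N}\ (f{\restriction}G(f)\subseteq\tau)\}$. Then choose a witness $f$ for each string of the resulting length. ∎

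The next proof builds on Normann and Sanders' observation that compactness yields transfinite recursion [NS2].

**Proposition 4.** *Over $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}$, each of $\mathsf{HBU}$ and $\mathsf{cocode}_0$ implies $\Sigma^1_1\text{-}\mathsf{TDC}_0$.*

*Proof.* Suppose $\forall a\forall X\exists Y\,\varphi(a,X,Y)$ with $\varphi\in\Sigma^1_1$. Choose $Y$ together with a witness for $\varphi$. By $\mathsf{QF\text{-}AC}^{1,1}$ we get $F$ such that $\varphi(a,X,F(a,X))$ for all $a,X$.

Fix a well-order $\prec$. Call $(a,n)$ an *error* of $Y$ if $a\in\mathrm{field}(\prec)$ and $Y(a,n)\ne F(a,Y_{\prec a})(n)$. We need a $Y$ with no errors. Transfinite induction gives:

$(*)$ If neither $Y$ nor $Y'$ has an error in a column $b\prec a$, then $Y_{\prec a}=Y'_{\prec a}$.

Assume $\mathsf{HBU}$, and suppose that every $Y\in2^{\mathbb N}$ has an error. Let $e(Y)$ code the error $(a,n)$ with $\prec$-least $a$ and then least $n$. Put $G(Y)=e(Y)+1$. If $e(Y)=e(Y')=e$, then $Y(e)=Y'(e)$ by $(*)$. So for any finite list $Y_0,\dots,Y_k$ there is a $Z$ with
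$$Z(e(Y_i))=1-Y_i(e(Y_i))\qquad(i\le k).$$
This $Z$ lies in no $[Y_i{\restriction}G(Y_i)]$, contradicting $\mathsf{HBU}$.

Now assume $\mathsf{cocode}_0$. Let $A$ consist of the pairs $(a,Y)$ such that $a\in\mathrm{field}(\prec)$, $Y=Y_{\preceq a}$, and $Y$ has no error in a column $\preceq a$. As in $(*)$, the map $(a,Y)\mapsto a$ is injective on $A$. Using a sequence that includes $A$, form the set $D$ of first components of members of $A$, and the union $Z$ of their second components.

If $a$ were the least element of the field outside $D$, then $Z_{\prec a}$, extended by the column $F(a,Z_{\prec a})$, would put $a$ in $D$. Hence $D$ is the whole field, and $Z$ has no errors. ∎

### Proof of Theorem B(a)

We use the following facts from [NS2, §2.2].

- In $\mathsf P_0$ the standard objects include all closed terms and are closed under application. Its axiom $\mathsf{HAC}_{\rm int}$ turns $\forall^{\rm st}x\exists^{\rm st}y\,\psi$, for internal $\psi$, into a standard functional returning a finite list that contains a witness.
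- $\Pi^0_1\text{-}\mathsf{TRANS}$ says that a standard real with a zero has a standard zero. It gives transfer for arithmetical formulas with standard real parameters.
- Over $\mathsf P_0$, $\mathsf{STP}$ is equivalent to the statement that every standard $G$ has a standard list as in $\mathsf{HBU}$.
- (Term extraction.) If $\mathsf P_0\vdash\forall^{\rm st}\vec x\,\exists^{\rm st}y\,\psi$ with $\psi$ internal, then $\mathsf{RCA}_0^\omega\vdash\forall\vec x\,\exists y\,\psi$.

Let $\mathcal S$ be the structure of standard objects in a model of $\mathsf P_0+\Pi^0_1\text{-}\mathsf{TRANS}+\mathsf{STP}$. It is closed under terms, including bounded search. So it satisfies the defining equations of the constants, quantifier-free induction, and $\mathsf{HBU}$.

It satisfies $\mathsf{QF\text{-}AC}^{1,1}$: apply $\mathsf{HAC}_{\rm int}$ and select the first correct entry of the list.

It contains a search operator $\mu$: apply $\mathsf{HAC}_{\rm int}$ to $\forall^{\rm st}f\exists^{\rm st}n\,(\exists m\,f(m)=0\to f(n)=0)$, and search the resulting list.

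Finally, standard reals that agree at all standard numbers are equal. So the functionals of $\mathcal S$ are extensional in real arguments. The proof of Proposition 4 from $\mathsf{HBU}$ uses nothing further, and hence $\mathcal S\models\Sigma^1_1\text{-}\mathsf{TDC}_0$.

Now let $\forall X\exists Y\,\psi(X,Y)$ be a theorem of $\Sigma^1_1\text{-}\mathsf{TDC}_0$, with $\psi$ arithmetical. Let $C(\mu,\Theta)$ be the internal statement that $\mu$ is a search operator and $\Theta$ is a special fan functional. For standard $\mu,\Theta$, it implies $\Pi^0_1\text{-}\mathsf{TRANS}$ and $\mathsf{STP}$. Therefore
$$\mathsf P_0\vdash\forall^{\rm st}\mu,\Theta,X\ \exists^{\rm st}Y\ \big(C(\mu,\Theta)\to\psi(X,Y)\big).$$
Term extraction gives $\mathsf{ACA}_0^\omega+(\Theta)\vdash\forall X\exists Y\,\psi(X,Y)$. ∎

## 4. Partial choice functions

Fix a countable model $M$ of $\Sigma^1_1\text{-}\mathsf{TDC}_0$ or of $\Pi^1_1\text{-}\mathsf{CA}_0$. Let $N$ be its numbers, which may be nonstandard, and let $R$ be its reals. The terms and states defined below are finite in the metatheory. Tables, sequences and the proofs in this section are inside $M$.

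### Tables and terms

A *table* is a real coding a sequence of entries $(u_i,y_i)_{i\in\mathbb N}$ such that $u_i=u_{i'}$ implies $y_i=y_{i'}$. We call the real $u_i$ its $i$-th *argument* and the real $y_i$ its $i$-th *value*. Write $c\subseteq d$ if every entry of $c$ is an entry of $d$. Two tables are *compatible* if they agree on their common arguments.

*Terms* are built from symbols $F_0,F_1,\dots$ and from the arithmetically definable maps $R\to R$, with parameters allowed. The operations are composition, pairing, and parallelisation $t\mapsto t^{\mathbb N}$.

A table $c$ interprets each term $t$ as a partial map $t^c$, as follows.

- Arithmetical maps, composition and pairing have their usual meaning.
- $F_j^c(x)=y$ if $(j^\frown x,y)$ is an entry of $c$.
- $(t^{\mathbb N})^c(x)$ is the sequence $\big(t^c((x)_n)\big)_n$, provided all its members are defined.

By induction on $t$, the relations "$t^c(x)$ is defined" and "$t^c(x)(n)=m$" are arithmetical. Defined values persist when $c$ is extended, and they depend only on the entries for symbols occurring in $t$. We write $t^c(x,y)$ for the number $t^c(\langle x,y\rangle)(0)$.

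### States and conditions

Consider a tuple $S=(t_0,\dots,t_{k-1};p)$, where $p$ is a table and each $t_j$ mentions only symbols $F_i$ with $i<j$. A *condition* for $S$ is a table $c\supseteq p$ such that every argument of $c$ begins with some $j<k$, and
$$F_j^c(x)=y\quad\Longrightarrow\quad t_j^c(x,y)\text{ is defined and equals }0.$$
We call $S$ a *state* if:

- **(S1)** $p$ is a condition;
- **(S2)** for every condition $c$, every $j<k$ and every $x$, some condition $d\supseteq c$ defines $F_j^d(x)$.

Being a condition is arithmetical. The union of a nonempty coded chain of conditions is a condition. So is the union of two compatible conditions. Replacing $p$ by any condition gives another state.

Fix a state for the rest of this section.

**Lemma 5.** *Let $t$ be a term in $F_0,\dots,F_{k-1}$. For every condition $c$ and every $x$, some condition $d\supseteq c$ defines $t^d(x)$.*

*Proof.* Use induction on $t$. Symbols are handled by (S2), and composition and pairing by two successive extensions. For $t^{\mathbb N}$, use DC to build a chain whose $n$-th member defines $t((x)_n)$, and take its union. ∎

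The next lemma is the main step.

**Lemma 6.** *Let $\theta(n,d)$ be a $\Sigma^1_1$ formula that persists when the condition $d$ is extended. There is a condition $q$ with the following property for every $n$: if some condition $d\supseteq q$ satisfies $\theta(n,d)$, then every condition $r\supseteq q$ extends to a condition satisfying $\theta(n,\cdot)$.*

*Proof.* **Case 1: $M\models\Pi^1_1\text{-}\mathsf{CA}_0$.** By (F4) there is a chain of conditions $p=c_0\subseteq c_1\subseteq\cdots$ such that $\theta(n,c_{n+1})$ holds whenever some extension of $c_n$ satisfies $\theta(n,\cdot)$. Let $q$ be its union. If an extension of $q$ satisfies $\theta(n,\cdot)$, then $q$ itself does.

**Case 2: $\Pi^1_1$ comprehension fails in $M$.** Then $M\models\Sigma^1_1\text{-}\mathsf{TDC}_0$. Take $L$ and $I$ from Lemma 2, and write $<$ for the order of $L$. Fix a sequence of trees $T=(T_n)_n$ such that
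$$d\text{ is a condition and }\theta(n,d)\iff\exists v\ \big(\langle d,v\rangle\text{ is a path of }T_n\big).$$

*Step 1: the condition $q$.* For $a\in L$, an *$a$-run* is a sequence $(q_b)_{b\le a}$ of conditions such that, whenever $b<b'\le a$:

- $q_b\subseteq q_{b'}$;
- $F_j^{q_{b'}}(x)$ is defined for all $j<k$ and all $x$ hyperarithmetical in $\langle T,q_b\rangle$.

By (F1) and (F3), the existence of an $a$-run is a $\Sigma^1_1$ property of $a$.

We show that an $a$-run exists for each $a\in I$. Suppose $X=(q_b)_{b<b'}$ is an increasing chain of conditions. By (F3), some sequence includes all reals hyperarithmetical in $\langle T,X\rangle$. Starting from $p\cup\bigcup_{b<b'}q_b$, apply Lemma 5 to this sequence and each term $F_j^{\mathbb N}$. This gives a suitable $q_{b'}$.

Thus the $\Sigma^1_1$ relation "if $X$ is an increasing chain of conditions indexed by $\{b:b<b'\}$, then $Y$ is a suitable $q_{b'}$" is total. Apply transfinite dependent choice along $\{b:b\le a\}$. By arithmetical transfinite induction, the result is an $a$-run.

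By overspill there is an $a$-run for some $a\notin I$. Fix it, and put $q=q_a$.

*Step 2: invariant arguments occur at well-founded stages.* Fix $n$ such that some condition $d\supseteq q$ satisfies $\theta(n,d)$. For $b\le a$, call a path $\langle d,v\rangle$ of $T_n$ a *$b$-path* if $q_b\subseteq d$. Call it an *$I$-path* if it is a $b$-path for every $b\in I$. By the arguments and values of a path, we mean those of its table $d$.

A $b$-path with $b\notin I$ is an $I$-path. In particular, an $I$-path exists. Call a node of $T_n$ *live* if it lies on an $I$-path. Since $I$ is $\Pi^1_1$, being live is $\Sigma^1_1$.

**Claim.** *Let $s$ be live, and suppose that all $I$-paths through $s$ have the same $i$-th argument $u$. Then $u$ is an argument of $q_{b'}$ for some $b'\in I$.*

Consider this $\Sigma^1_1$ property of $b\in L$:

> $b\le a$, and there are two $b$-paths through $s$ with different $i$-th arguments.

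It fails for every $b\notin I$. By overspill, it fails for some $b\in I$. For this $b$ there is a $b$-path through $s$, and all such paths have $i$-th argument $u$.

Each digit of $u$ can therefore be defined both by "some $b$-path through $s$ has this digit" and by "every $b$-path through $s$ has this digit". So $u$ is $\Delta^1_1$, and hence hyperarithmetical, in $\langle T,q_b\rangle$. Also $u=j^\frown x$ for some $j<k$. By the definition of a run, any $b'\in I$ above $b$ proves the Claim.

*Step 3: avoiding conflicts.* Let $r\supseteq q$ be a condition. We build a path of $T_n$ whose table is compatible with $r$.

Say that a node $s$ *settles* $(i,m,\ell)$ if one of the following holds.

1. $s$ determines a digit of its $i$-th argument that differs from the corresponding digit of the $m$-th argument of $r$.
2. $s$ determines digit $\ell$ of its $i$-th value, and this equals digit $\ell$ of the $m$-th value of $r$.

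Every live node $s$ has a live proper extension settling any given triple $(i,m,\ell)$. To see this, suppose first that some $I$-path through $s$ has an $i$-th argument different from the $m$-th argument of $r$. A long enough initial segment of that path satisfies (1).

Otherwise, all $I$-paths through $s$ have the $m$-th argument of $r$ as their $i$-th argument. By the Claim, it is an argument of some $q_{b'}$ with $b'\in I$. Both $r$ and the table of any such path contain $q_{b'}$, so the two values agree. A long enough initial segment of the path satisfies (2).

By DC there is a strictly increasing sequence of live nodes that settles every triple. Its union is a path $\langle d',v'\rangle$ of $T_n$. Hence $d'$ is a condition and $\theta(n,d')$ holds.

If the $i$-th argument of $d'$ equals the $m$-th argument of $r$, then (2) holds for every $\ell$, so the values agree. Thus $d'$ and $r$ are compatible. The condition $r\cup d'$ extends $r$ and satisfies $\theta(n,\cdot)$. ∎

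## 5. Proof of Theorem A

### From functions on reals to finite types

The following is the usual construction of function spaces from admissible families, as for concrete sheaves.

**Lemma 7.** *Let $K$ be a set of maps $R\to R$ that contains the arithmetical maps and is closed under composition, pairing and parallelisation. Then $M$ is the second-order part of a model $\mathcal A$ of $\mathsf{ACA}_0^\omega$ such that:*

1. *the objects of type $1\to1$ are the members of $K$;*
2. *the objects of type $2$ are the maps $x\mapsto\Phi(x)(0)$ with $\Phi\in K$;*
3. *a map $\Xi$ from the type $2$ objects to $R$ belongs to $\mathcal A$ if, for every $\Phi\in K$, the map $z\mapsto\Xi\big(\lambda f.\Phi(\langle z,f\rangle)(0)\big)$ is in $K$.*

*Proof.* For each type $\sigma$ we define a set $A_\sigma$ and a family $P_\sigma$ of maps $R\to A_\sigma$. Let $A_0=N$ and $P_0=\{x\mapsto\Phi(x)(0):\Phi\in K\}$. Put
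$$A_{\sigma\to\tau}=\{h:A_\sigma\to A_\tau\mid h\circ\alpha\in P_\tau\text{ for all }\alpha\in P_\sigma\}.$$
Let $P_{\sigma\to\tau}$ consist of the maps $H:R\to A_{\sigma\to\tau}$ such that $x\mapsto H(\Phi x)(\alpha x)$ is in $P_\tau$ for all $\Phi\in K$ and $\alpha\in P_\sigma$.

Each $P_\sigma$ contains the constant maps and is closed under precomposition with $K$. Sets equipped with such families, and the maps preserving the families, form a category with componentwise products. The definitions make evaluation a morphism, and they make the currying of any morphism a morphism. So the category is cartesian closed, and $\mathcal A=(A_\sigma)_\sigma$ is an extensional model of the typed $\lambda$-calculus.

We check that $A_1=R$. Clearly $R\subseteq A_1$. If $h\in A_1$, there is $\Phi\in K$ with $\Phi(x)(0)=h(x(0))$. Let $(e)_n$ be the constant real $n$. Then $h(n)=(\Phi^{\mathbb N}e)_n(0)$, so $h\in R$.

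We check that $P_1=K$. Pairing and evaluation give $K\subseteq P_1$. If $H\in P_1$, there is $\Psi\in K$ with $\Psi(\langle x,y\rangle)(0)=H(x)(y(0))$. Applying $\Psi^{\mathbb N}$ to $(\langle x,(e)_n\rangle)_n$ shows that $H\in K$.

Statements (1) and (2) follow. Using the two projections, every member of $P_2$ has the form $z\mapsto\lambda f.\Phi(\langle z,f\rangle)(0)$. This gives (3).

After uncurrying and coding, the successor, the type $0$ recursor and $\mu$ are arithmetical maps, so they belong to $\mathcal A$. Quantifier-free induction holds because $A_1=R$. Finally, $\mu$ gives $\mathsf{QF\text{-}AC}^{1,0}$. ∎

### The construction

Outside $M$, we build an $\omega$-sequence of states. Start with $k=1$, the constant zero term $t_0$, and a table with a single entry for $F_0$, repeated. Each step enlarges the table or appends a term.

We use the following observation repeatedly.

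**Restriction.** Let $S'$ be obtained from a state $S$ by enlarging the table and appending terms. Let $c$ be a condition for $S'$, and let $c^-$ consist of its entries for the symbols of $S$. Then $c^-$ is a condition for $S$. If $d\supseteq c^-$ is a condition for $S$, then $c\cup d$ is a condition for $S'$.

This holds because each $t_j$ mentions only earlier symbols, and defined values persist.

We perform the following tasks for every term $t$ whose symbols have been introduced.

**Totality, for each $x\in R$.** Use Lemma 5 to enlarge the table so that it defines $t(x)$.

**Choice.** Suppose there are a condition $q$ and a real $x$ such that $t^r(x,y)=0$ holds for no condition $r\supseteq q$ and no $y$. Then replace the table by $q$.

Otherwise, append $t_k=t$. We check (S2). For the old symbols it follows from Restriction. If $c$ is a new condition and $F_k^c(x)$ is undefined, take an old condition $r\supseteq c^-$ and a real $y$ with $t^r(x,y)=0$. Then $c\cup r\cup\{(k^\frown x,y)\}$ is the required extension.

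**Decision.** Apply Lemma 6 to $\theta(n,d)\equiv\exists f\ t^d(f,n)=0$, identifying $n$ with a constant real. Replace the table by the resulting $q$. Record the class
$$B_t=\{n:\text{some condition }d\supseteq q\text{ for the present state satisfies }\theta(n,d)\}.$$
This class is $\Sigma^1_1$-definable in $M$.

**Realisation, for each $n\in B_t$.** This task is performed after the decision task for $t$. Restrict the current table to the state used in that task. By Lemma 6, extend the restriction to satisfy $\theta(n,\cdot)$. Add the result to the current table, using Restriction.

Since $M$ is countable, each step creates only countably many tasks. So we can arrange that every task is eventually performed.

Let $t^\infty(x)$ be the eventual value of $t(x)$ in the tables of the sequence. The set $K$ of all maps $t^\infty$ satisfies the hypotheses of Lemma 7. Let $\mathcal A$ be the resulting model.

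### Verification

**$\mathcal A$ satisfies $\mathsf{QF\text{-}AC}^{1,1}$.** By Lemma 7(2), any quantifier-free formula in $x,y$ with parameters from $\mathcal A$ is equivalent to $t^\infty(x,y)=0$ for some term $t$. Suppose that $\forall x\exists y\ t^\infty(x,y)=0$.

The first alternative of the choice task for $t$ cannot have occurred. If it had, some later table would verify $t(x,y)=0$ for the chosen $x$ and some $y$, and its restriction would be a forbidden condition $r$. So a symbol $F_k$ was introduced for $t$, and $t^\infty(x,F_k^\infty(x))=0$ for all $x$.

**Every $\Sigma$-definable class of numbers in $\mathcal A$ is $\Sigma^1_1$-definable in $M$.** Such a class has the form $\{n:\exists f\ t^\infty(f,n)=0\}$. The realisation tasks show that it includes $B_t$. Conversely, any witness is verified by a table after the decision task for $t$. The restriction of that table shows that $n\in B_t$.

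Every $\Pi$-definable relation on numbers is therefore $\Pi^1_1$ in $M$, and (F2) gives $\mathsf{ENC}^\omega$ in $\mathcal A$. By Lemma 3, $\mathcal A$ satisfies all four principles.

This proves the model-theoretic statement of Theorem A. By completeness, each second-order consequence of the four theories is a theorem of $\Sigma^1_1\text{-}\mathsf{TDC}_0$. Lemma 3 and Proposition 4 give the converse. ∎

## 6. Proof of Theorem B(b)

Let $M\models\Pi^1_1\text{-}\mathsf{CA}_0$. We must choose finite subcovers so that different descriptions of the same $G$ receive the same list. We do this by recording countable pieces of $G$, in the spirit of Hartley's countably based functionals.

A *sample* is a real coding a pair $(g,w)$, where $g$ is a countable partial function from $2^{\mathbb N}$ to $\mathbb N$, and $w$ is a finite list of points of $\operatorname{dom}g$ whose cylinders $[f{\restriction}g(f)]$ cover $2^{\mathbb N}$. Two samples $(g,w)$ and $(g',w')$ *cohere* if $w=w'$, or if $g$ and $g'$ disagree at a common point.

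We modify Section 4 in two ways.

- Each table also carries a *pool*: a coded, possibly empty, countable set of pairwise coherent samples. Extension includes inclusion of pools. Restriction keeps the whole pool.
- A symbol $F_j$ may be designated a *cover symbol* for $t_j$. Its requirement is then as follows: if $F_j^c(z)=y$, then $y$ is a sample $(g,w)$ in the pool of $c$, and $t_j^c(z,f)=g(f)$ for all $f\in\operatorname{dom}g$.

Conditions are still arithmetical and closed under unions of chains. Lemma 5, Case 1 of Lemma 6, Restriction and all the tasks go through unchanged. Arbitrary unions of compatible conditions were needed only in Case 2 of Lemma 6, which does not arise here.

We add one task for each term $t$: append a cover symbol $F_k$ for $t$. We must check (S2), which for the old symbols follows from Restriction.

Let $c$ be a new condition with $F_k^c(z)$ undefined. Write $G^d(f)=t^d(z,f)$, and work with conditions for the old state that extend $c^-$. Apply Lemma 6 to
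$$\theta(\tau,d)\equiv\exists f\in2^{\mathbb N}\ \big(G^d(f)\text{ is defined and }f{\restriction}G^d(f)\subseteq\tau\big),$$
obtaining $q$. Let $B$ be the class of strings $\tau$ such that some condition $d\supseteq q$ satisfies $\theta(\tau,d)$.

The class $B$ is $\Sigma^1_1$ and closed under extensions. By Lemma 5, every $f\in2^{\mathbb N}$ has an initial segment in $B$. By Lemma 1, $B$ contains all strings of some length $n$.

By the property of $q$ and DC, a single condition $d_0\supseteq q$ satisfies $\theta(\tau,d_0)$ for all $\tau$ of length $n$. Choosing witnesses gives a finite list $w_0$ whose cylinders $[f{\restriction}G^{d_0}(f)]$ cover $2^{\mathbb N}$.

By Lemma 5 and DC, build $d_0\subseteq d_1\subseteq\cdots$ so that $G^{d_{m+1}}$ is defined on the domain of every sample in the pool of $d_m$. Let $d$ be the union. There are two cases.

- If some sample $(g,w)$ in the pool of $d$ has $g\subseteq G^d$, let $y$ be that sample.
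- Otherwise, let $g$ be the restriction of $G^d$ to the points of $w_0$ and the domains of all samples in the pool. Then $g$ disagrees with the function of every sample in the pool. So $y=(g,w_0)$ coheres with all of them, and we add it to the pool.

In either case, adjoining $c$ and the entry $(k^\frown z,y)$ gives a condition. This proves (S2).

Carry out the construction with these extra tasks. As before, we obtain $\mathcal A\models\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{1,1}$ with second-order part $M$.

Given $G$ of type $2$ in $\mathcal A$, write $G=\lambda f.t^\infty(z,f)$, and let $F_j$ be a cover symbol for $t$. Then $F_j^\infty(z)=(g,w)$ with $g\subseteq G$. Put $\Theta(G)=w$. This list gives a finite subcover for $G$.

Any two samples obtained in this way for the same $G$ lie in a common pool. Their functions are both contained in $G$, so by coherence their lists are equal. Thus $\Theta$ is well defined.

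For each $t$, the map $z\mapsto\Theta(\lambda f.t^\infty(z,f))$ is $F_j^\infty$ followed by a projection, so it belongs to $K$. By Lemma 7(3), $\Theta\in\mathcal A$. ∎

## 7. What remains open

The theory of Theorem A selects finite subcovers uniformly along every family $(G_z)_{z\in\mathbb N^{\mathbb N}}$. A special fan functional must also return the same list whenever $G_z=G_{z'}$. The pools of Section 6 ensure this, but they break the amalgamation in Step 3 of Lemma 6.

I have therefore not determined the exact strength of $\mathsf{ACA}_0^\omega+(\Theta)$. Theorem B places its $\Pi^1_2$ consequences between those of $\Sigma^1_1\text{-}\mathsf{TDC}_0$ and those of $\Pi^1_1\text{-}\mathsf{CA}_0$.
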